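# Sturm attractors without hyperbolicity: connecting orbits for time-periodic, fully nonlinear, axisymmetric parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lappicy determined the heteroclinic connections of autonomous quasilinear axisymmetric parabolic equations on $\mathbb S^2$, assuming that all equilibria are hyperbolic. We remove this assumption, and we allow time-periodic, fully nonlinear equations on $\mathbb S^n$ with bounded orbits. Two periodic solutions, possibly degenerate or non-isolated, are connected if and only if they are adjacent. One-sided Morse indices determine the direction. The connections of constant zero number are parametrized by their value at a pole. The existence proof rests on invariance of domain and uses no Conley index, transversality or shooting.

## 1. Introduction

### 1.1 Known results

Axisymmetric solutions of a quasilinear parabolic equation on $\mathbb S^2$ satisfy
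$$u_t=a(\theta,u,u_\theta)\,(u_{\theta\theta}+u_\theta\cot\theta)+f(\theta,u,u_\theta),\qquad 0<\theta<\pi. \tag{1}$$
Lappicy [L2, Theorem 1.1] assumes growth and dissipativity conditions, global solvability of the shooting equation, and hyperbolicity of all equilibria. He shows that the global attractor consists of equilibria and heteroclinic orbits, and that
$$v \text{ connects to } w\iff v,w\text{ are adjacent and } i(v)>i(w). \tag{2}$$
Here $i$ is the Morse index, and adjacency is the zero number condition recalled below.

For semilinear equations on an interval, the connection problem was solved by Brunovský–Fiedler [BF] and Fiedler–Rocha [FR]. The form (2) is due to Wolfrum [Wo]. Lappicy extended it to quasilinear [L1] and later to fully nonlinear [L3] equations on an interval. All these theorems concern autonomous equations with hyperbolic equilibria.

Without hyperbolicity, or with time dependence, the following is known.

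* Two pointwise ordered equilibria or periodic solutions with no other one between them are connected (Matano [Ma], Dancer–Hess [DH]). This is the case of zero number $0$.
* Bounded solutions of time-periodic equations converge to periodic solutions, on an interval [CM, BPS] and in the radial semilinear case [CP].
* There are transversality results for nonhyperbolic equilibria [He] and for time-periodic equations [CCH].
* For the nonautonomous Chafee–Infante equation, connections from the trivial solution are constructed in [BCV].

To my knowledge, no general connection criterion was known in either the nonhyperbolic or the time-periodic case, even for semilinear equations on an interval. We prove one that covers both.

### 1.2 Setting

Fix $n\ge1$ and $\alpha\in(0,1)$. We identify functions of $\theta\in[0,\pi]$ with $O(n)$-invariant functions on $\mathbb S^n$, and call $0,\pi$ the poles. Put
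$$X=\{\varphi\in C^{2+\alpha}[0,\pi]:\varphi'(0)=\varphi'(\pi)=0\},\qquad B\varphi=(n-1)\varphi'\cot\theta .$$
Then $\Delta\varphi=\varphi''+B\varphi$, and $B\varphi=(n-1)\varphi''$ at the poles. Unmarked norms are those of $X$. We study
$$u_t=F(t,\theta,u,u_\theta,u_{\theta\theta},Bu). \tag{3}$$
Solutions take values in $X$ and are of class $C^{1+\alpha/2,2+\alpha}$ on compact time intervals. We assume parabolicity and boundedness of orbits.

**(F)** The function $F(t,\theta,u,q,r,s)$ is $C^2$ and $1$-periodic in $t$, with $F_r,F_s>0$. Moreover $F_r=F_s$ whenever $\theta$ is a pole, $q=0$ and $s=(n-1)r$.

**(H)** Every $u_0\in X$ is the initial value of a solution on $[0,\infty)$. Its norm in $C^{1+\alpha/2,2+\alpha}([t,t+1]\times[0,\pi])$ is bounded uniformly for $t\ge0$ and $u_0$ in bounded subsets of $X$.

For $n=1$ the conditions on $F_s$ are omitted, and (3) is the Neumann problem on an interval. Condition (F) holds for time-periodic equations $u_t=G(t,\theta,u,u_\theta,\Delta u)$ with $G\in C^2$ having positive derivative in its last argument. For general $F$, (H) is a hypothesis, as is boundedness of the semiflow in [L3]. For quasilinear equations we verify it in Section 7.

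**Proposition 1.** Consider $u_t=a(t,\theta,u,u_\theta)\Delta u+f(t,\theta,u,u_\theta)$, with $a,f\in C^2$ and $1$-periodic in $t$. Suppose $uf(t,\theta,u,0)<0$ for $|u|\ge R_0$. Suppose also that for $u$ in each bounded set there are $\varepsilon,C>0$ with
$$\varepsilon\le a\le C,\qquad |a_u|\le C,\qquad |a_\theta|\le C(1+|q|),\qquad |f|\le C(1+q^2).$$
Then (F) and (H) hold.

The growth conditions of [L2] imply these.

### 1.3 The main theorem

Let $\mathcal P$ be the set of $1$-periodic solutions, and $\mathcal A$ the set of solutions on $\mathbb R$ that are bounded in $X$. Let $\Pi:u(0)\mapsto u(1)$ be the period map. Its global attractor, whenever it exists, is $\{u(0):u\in\mathcal A\}$.

For distinct $v,w\in\mathcal P$, a *connection* from $v$ to $w$ is a $u\in\mathcal A$ with $\|u(t)-v(t)\|\to0$ as $t\to-\infty$ and $\|u(t)-w(t)\|\to0$ as $t\to+\infty$. If one exists we write $v\leadsto w$.

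Let $z(\varphi)$ be the number of strict sign changes of $\varphi\not\equiv0$. For distinct $v,w\in\mathcal P$ we shall see that $z(w(t)-v(t))$ is finite and independent of $t$, and that $w(t,0)\neq v(t,0)$. We say that $y\in\mathcal P$ is *between* $v$ and $w$ if $y(0,0)$ lies strictly between $v(0,0)$ and $w(0,0)$. As in [L2], $v$ and $w$ are *adjacent* if no $y\in\mathcal P$ between them satisfies $z(y-v)=z(y-w)$.

For $v\in\mathcal P$, the nonzero spectrum of $D\Pi(v(0))$ consists of algebraically simple eigenvalues $\mu_0>\mu_1>\dots>0$, the *multipliers* (Lemma 9). Normalize their eigenfunctions by $\psi_j(0)=1$. The Morse index is $i(v)=\#\{j:\mu_j>1\}$, and $v$ is *hyperbolic* if $1$ is not a multiplier.

Suppose that $1$ is a multiplier, with eigenfunction $\psi$. For small $\xi\in\mathbb R$, the Lyapunov–Schmidt problem
$$\Pi(\eta)-\eta=\beta\psi,\qquad \eta(0)=v(0,0)+\xi \tag{4}$$
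has a unique solution $(\eta_\xi,\beta(\xi))\in X\times\mathbb R$ near $(v(0),0)$; see Section 6. Define the *one-sided Morse indices* by
$$i^\pm(v)=\begin{cases} i(v)+1&\text{if $1$ is a multiplier and $\xi\beta(\xi)>0$ for all small $\xi$ with $\pm\xi>0$},\\ i(v)&\text{otherwise.}\end{cases}$$

**Theorem 2.** Assume (F) and (H).

**(i)** Every solution on $[0,\infty)$ is asymptotic in $X$ to an element of $\mathcal P$. Every $u\in\mathcal A\setminus\mathcal P$ is a connection. The relation $\leadsto$ has no cycles.

In (ii)–(iv), let $v,w\in\mathcal P$ be distinct, let $k=z(w-v)$, and let $\sigma$ be the sign of $w(0,0)-v(0,0)$.

**(ii)** The following are equivalent:

* (a) $v\leadsto w$ or $w\leadsto v$;
* (b) $v$ and $w$ are adjacent;
* (c) no $y\in\mathcal P$ between $v$ and $w$ satisfies $z(y-v)=z(y-w)=k$.

**(iii)** We have
$$v\leadsto w\iff v,w\text{ are adjacent and } i^{\sigma}(v)>i^{-\sigma}(w).$$
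In that case $i^\sigma(v)>k\ge i^{-\sigma}(w)$.

**(iv)** Suppose $v\leadsto w$. For each $d$ strictly between $v(0,0)$ and $w(0,0)$, exactly one connection $u$ from $v$ to $w$ satisfies $u(0,0)=d$ and
$$z(u(t)-v(t))=z(u(t)-w(t))=k\qquad\text{for all }t\in\mathbb R. \tag{5}$$

**(v)** Suppose $F$ is independent of $t$. Then $\mathcal P$ is the set of equilibria, and hyperbolicity and $i$ have their usual meanings. The connections in (iv) form a single orbit. The indices $i^\pm$ are unchanged if (4) is replaced by the ordinary boundary value problem
$$F(\theta,\eta,\eta',\eta'',B\eta)=\beta\psi,\qquad\eta\in X,\quad \eta(0)=v(0,0)+\xi. \tag{6}$$

Hyperbolic solutions have $i^\pm=i$. They are also isolated, hence finite in number on a compact attractor. Thus Proposition 1 and Theorem 2 contain the theorem of [L2] on (1). The weaker Hölder phase space used there gives the same $\mathcal A$, by Schauder estimates.

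The main new statements are (ii)–(iv). They require no hyperbolicity, isolatedness, autonomy or global shooting. Part (i) adapts known arguments to (3). In the autonomous semilinear case, uniqueness of the connection between hyperbolic equilibria whose indices differ by one is classical [BF].

Criterion (2) itself fails without hyperbolicity. For $u_t=\Delta u+u^2(1-u)$ we have $0\leadsto1$, although $i(0)=i(1)=0$. Here $i^+(0)=1$. Transitivity of $\leadsto$, which the earlier proofs use, also fails. For $u_t=\Delta u+u^2(1-u)^2(2-u)$ we have $0\leadsto1\leadsto2$, but $0$ and $2$ are not adjacent. The exact rule is as follows.

**Corollary 3.** If $v\leadsto w\leadsto y$, then $z(w-v)\ge z(y-w)$. Moreover $v\leadsto y$ if and only if this inequality is strict.

## 2. Linear equations and the zero number

Consider
$$p_t=Lp:=a\,p_{\theta\theta}+\tilde a\,Bp+b\,p_\theta+c\,p, \tag{7}$$
with coefficients of class $C^{\alpha/2,\alpha}$, where $a,\tilde a>0$ and $a=\tilde a$ at the poles. For $n=1$ take $\tilde a=a$.

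On $\mathbb S^n$, the principal coefficient of $L$ is the tensor $\tilde a\,\mathrm{Id}+(a-\tilde a)\,e_\theta\otimes e_\theta$. It is positive definite and Hölder continuous, and it is Lipschitz if $a,\tilde a$ are. The drift $b\,e_\theta$ is bounded. For invariant $p$, the Hölder norm of $bp_\theta$ is controlled by that of $\nabla p$. Hence the maximum principle and the Calderón–Zygmund and Schauder theories [LSU] apply to invariant functions.

In particular, (7) is uniquely solvable for continuous data. Its solution operators over positive times are bounded from $C^0$ to $X$. As operators on $X$ they are compact and depend norm-continuously on the coefficients.

We call (7) *regular* if $a,\tilde a$ are locally Lipschitz on $I\times[0,\pi]$, where $I$ is the interior of the time interval.

**Lemma 4.** The difference of two solutions of (3) solves a regular equation (7). The linearization of (3) along a solution is also regular.

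*Proof.* The coefficients are the averages of $F_r,F_s,F_q,F_u$ along the segment joining the two solutions. At the poles, $q=0$ and $s=(n-1)r$ on this segment, so $a=\tilde a$ there. It remains to show that $u,u_\theta$, $r=u_{\theta\theta}$ and $s=Bu$ are locally Lipschitz for every solution $u$.

Schauder estimates for difference quotients in $t$ give $u_t\in C^{1+\alpha/2,2+\alpha}$, locally in $I$ and up to the poles. This bounds the time derivatives. Difference quotients in $\theta$ give the same regularity for $u_\theta$ away from the poles. Differentiating (3) in $\theta$ now yields
$$F_r\,r_\theta+F_s\,s_\theta=O(1)\qquad\text{on }(0,\pi),$$
locally uniformly in $t$. This settles $n=1$.

For $n\ge2$ put $y=s_\theta$ and use the identity $(n-1)r=(s\tan\theta)_\theta$. It shows that $\theta y\to0$ as $\theta\to0$. Differentiating it and eliminating $r_\theta$ gives, on $(0,1]$,
$$|\theta y_\theta+\kappa y|\le C,\qquad \kappa=\frac{\theta}{\tan\theta}\Big(\frac{2}{\cos^{2}\theta}+(n-1)\frac{F_s}{F_r}\Big)\ge2 .$$
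Wherever $|y|>C$ we get $(\theta|y|)_\theta<0$. If $|y(\theta_0)|>C$, then $\theta|y|\ge\theta_0|y(\theta_0)|$ on $(0,\theta_0]$, a contradiction. So $s_\theta$ and $r_\theta$ are bounded near $0$. The other pole is symmetric. ∎

By (H) and the linear theory, solutions of (3) are unique and depend locally Lipschitz continuously on their data. Moreover $\Pi(\eta)-\Pi(\tilde\eta)=S_{\eta,\tilde\eta}(\eta-\tilde\eta)$, where the linear solution operator $S_{\eta,\tilde\eta}$ is norm-continuous in $(\eta,\tilde\eta)$. Thus $\Pi$ is $C^1$.

We need the zero number theory of [An, CP] with both a variable principal part and singular poles, so we include proofs. The determinant below is that of Karlin and McGregor [KM].

**Lemma 5.** Let $p$ solve (7) for $t>t_0$ and be continuous up to $t_0$.

(a) Let $t_1>t_0$ and $x_0<\dots<x_l$, and suppose the numbers $p(t_1,x_i)$ strictly alternate in sign. Then there are $y_0<\dots<y_l$ with $p(t_0,y_i)\,p(t_1,x_i)>0$ for all $i$. In particular $z(p(t))$ is nonincreasing.

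(b) If $p(t_0)\not\equiv0$ and $z(p(t_0))<\infty$, then $p(t)\not\equiv0$ for all $t>t_0$. If also the coefficients and $1/a$ are bounded on $[t_0,\infty)$, then $\|p(t)\|_\infty\ge C^{-1}e^{-C(t-t_0)}$ for some $C$.

*Proof.* (a) Every component of $\{p\ne0\}$ in $[t_0,t_1]\times[0,\pi]$ meets $\{t=t_0\}$. Otherwise $e^{-\Lambda t}|p|$ would have a positive maximum in that component at a later time, which is impossible for $\Lambda>\sup c$. Join $(t_1,x_i)$ within its component to a point $(t_0,y_i)$. Consecutive paths carry opposite signs, so they are disjoint. Hence $y_i<y_{i+1}$.

(b) Let $k=z(p(t_0))$. Cut $[0,\pi]$ at zeros of $p(t_0)$ into consecutive intervals $I_0,\dots,I_k$, on which $p(t_0)$ is nontrivial and alternately $\ge0$ and $\le0$. Let $p_j$ solve (7) with initial value $|p(t_0)|\mathbf 1_{I_j}$, so that $p=\pm\sum(-1)^jp_j$. On the simplex $0\le x_0\le\dots\le x_k\le\pi$ put
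$$D(t,x)=\det\big(p_j(t,x_i)\big)_{i,j=0}^k .$$
Then $D_t=\sum_iL_iD$, where $L_i$ is $L$ acting in $x_i$. Also $D=0$ on the walls $x_i=x_{i+1}$, and $D(t_0,x)=\prod_jp_j(t_0,x_j)\ge0$.

Choose $[\ell_j,\ell_j']$ in the interior of $I_j$ on which $p(t_0)\neq0$. Put $h_j=(\theta-\ell_j)(\ell_j'-\theta)$ and $\chi_j=(h_j)_+^3$. Where $h_j>0$ we have $L\chi_j=6ah_jh_j'^2+O(h_j^2)$, so $L\chi_j\ge-C\chi_j$. Therefore
$$\Psi=\delta e^{-C(k+1)(t-t_0)}\prod_j\chi_j(x_j)$$
is a subsolution. It vanishes on the walls, and $\Psi\le D$ at $t_0$ for small $\delta>0$.

At a negative minimum of $e^{-\Lambda t}(D-\Psi)$ over a bounded time interval, the $x_i$ are distinct. Each is then a local minimum point of an invariant $C^2$ function on $\mathbb S^n$. This is impossible for $\Lambda>(k+1)\sup c$, so $D\ge\Psi$.

Replacing the column $p_0$ by $p$ does not change $|D|$. Since $\|p_j(t)\|_\infty\le Ce^{C(t-t_0)}$, we get $|D|\le Ce^{C(t-t_0)}\|p(t)\|_\infty$. Both assertions follow. ∎

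Call $\varphi\in X$ *simple* if it is nonzero at both poles and all its zeros are simple. Near a simple function, $z$ and the sign at $0$ are constant in the $C^1$ topology.

We use the unique continuation theorem of Alessandrini and Vessella [AV2]; see also [EF]:

> Let $p$ solve a linear parabolic equation with Lipschitz principal coefficients and bounded lower order coefficients, on a connected spatial domain, for $t$ near $t_0$. If $p(t_0,\cdot)$ vanishes to infinite order at a point, then $p(t_0,\cdot)\equiv0$.

**Lemma 6.** Let $p\not\equiv0$ solve a regular equation (7) on an open interval $I$. Then each $p(t_0)$, $t_0\in I$, has finitely many zeros. For every $t<t_0$ in $I$:

(a) $z(p(t))$ is at least the number of zeros of $p(t_0)$;

(b) $z(p(t))>z(p(t_0))$, unless $p(t_0)$ is simple.

*Proof.* Suppose first that $p(t_0)\not\equiv0$, and fix $\theta_0\in[0,\pi]$. If $\theta_0$ is interior, use the coordinate $x=\theta-\theta_0\in\mathbb R$. At a pole, use normal coordinates $x\in\mathbb R^n$. Translate $t_0$ to $0$ and let $Q_\rho=[-\rho^2,0]\times\{|x|\le\rho\}$. Call a function *caloric* if it solves $h_t=a(0,\theta_0)\Delta_xh$. We derive a local expansion as in [AV1].

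*Claim.* Let $m\ge0$ be an integer and suppose $p=O(\rho^{m-1/2})$ on $Q_\rho$. Then $p=P+O(\rho^{m+1/2})$ on $Q_\rho$, where $P$ is a caloric polynomial, possibly zero, that is parabolically homogeneous of degree $m$. At a pole, $P$ is radial.

For large $l$ put $\rho_l=2^{-l}$, and let $h_l$ be the caloric function on $Q_{\rho_l}$ with the parabolic boundary values of $p$. At a pole it is radial. Rescale $Q_{\rho_l}$ to $Q_1$. The coefficients of the equation then differ by $O(\rho_l)$ from those of the heat equation. Interior $W^{2,1}_{n+2}$ estimates, and the $L^{n+2}\to L^\infty$ bound for the inhomogeneous heat equation, give
$$\sup_{Q_{\rho_l}}|p-h_l|\le C\rho_l\sup_{Q_{2\rho_l}}|p|\le C\rho_l^{m+1/2}.$$
Let $T_l$ be the Taylor polynomial of parabolic degree at most $m$ of $h_{l+1}-h_l$ at the origin. It is caloric. Derivative estimates for caloric functions give, on $Q_{\rho_j}$,
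$$|h_{l+1}-h_l-T_l|\le C\rho_l^{-1/2}\rho_j^{m+1}\quad(l<j),\qquad |T_l|\le C\rho_l^{1/2}\rho_j^{m}\quad(l\ge j).$$
Let $P$ be $\sum_l T_l$ plus the corresponding Taylor polynomial of the first $h_l$. Summing the estimates gives $p=P+O(\rho^{m+1/2})$. The hypothesis on $p$ forces the terms of degree less than $m$ to vanish. This proves the claim.

Apply the claim for $m=0,1,2,\dots$ until $P\ne0$. By unique continuation this happens for some finite $m$. A caloric polynomial is determined by its values at any one time. Hence $P(0,x)$ is a nonzero multiple of $x^m$, or of $|x|^m$ at a pole. So the zeros of $p(t_0)$ do not accumulate at $\theta_0$, and there are finitely many of them.

Now let $\theta_0$ be a zero, so that $m\ge1$. As $\rho\to0$ we have $\rho^{-m}p(-\rho^2,\rho x)\to P(-1,x)$. At an interior point, $P(-1,\cdot)$ is a rescaled Hermite polynomial and has $m$ sign changes. At a pole it changes sign, because it is nonzero and its Gaussian mean is $P(0,0)=0$.

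Thus, for $t$ slightly less than $t_0$, each interior zero of order $m$ contributes at least $m$ to $z(p(t))$, and each zero at a pole contributes at least $1$. On the other hand, $z(p(t_0))$ is at most the number of interior zeros. With Lemma 5(a), this proves (a) and (b) whenever $p(t_0)\not\equiv0$.

Finally, $p(t_0)\not\equiv0$ for some $t_0$. The same then holds at earlier times by uniqueness, and at later times by Lemma 5(b). ∎

For such $p$, it follows that $p(t)$ is simple outside a discrete set of times, and throughout every open interval on which $z(p(t))$ is constant. We shall also use the following consequence.

**(Z)** If $t_1<t_2$ and $p(t_1),p(t_2)$ are simple, then $z(p(t_1))\ge z(p(t_2))$. In case of equality, $p(t_1,0)$ and $p(t_2,0)$ have the same sign.

For distinct $v,w\in\mathcal P$, the function $z(w(t)-v(t))$ is periodic and nonincreasing, hence constant. So $w(t)-v(t)$ is simple for all $t$. In particular, $v\in\mathcal P$ is determined by $v(0,0)$.

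## 3. Convergence and blocking

From now on $N$ denotes an integer. By (H), the translates $u(\cdot+N)$ of a bounded solution have subsequential limits in $\mathcal A$ as $N\to+\infty$, and as $N\to-\infty$ if $u\in\mathcal A$. Schauder estimates for differences upgrade the convergence to $C^{1+\alpha/2,2+\alpha}$ on compact time intervals.

**Proof of Theorem 2(i).** *Forward convergence* (compare [CM, BPS]). Let $p=u(\cdot+1)-u$, and assume $p\not\equiv0$. Then $z(p(t))$ is eventually constant, so $p(t,0)$ eventually has a fixed sign. Hence $u(t+N,0)$ converges, for every $t$, to a $1$-periodic function of $t$.

By Lemma 6, two elements of $\mathcal A$ that agree at $\theta=0$ for all times coincide. So the limit $U$ of the translates is unique, and $U(\cdot+1)=U$.

*Backward convergence.* Let $u\in\mathcal A\setminus\mathcal P$. If $z(p(t))$ is bounded as $t\to-\infty$, the same argument applies. This is the case if some backward limit $U$ is not periodic, since $U(t+1)-U(t)$ is then simple for some $t$.

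So assume that all backward limits are periodic. Then $u(N+1,0)-u(N,0)\to0$ as $N\to-\infty$, and the limit points of $u(N,0)$ form an interval. If it is a single point, the limit is unique. Otherwise choose backward limits $V\ne W$ with $V(0,0)$ interior to this interval. Since $W-V$ is simple, $z(u-V)$ is bounded, hence constant, near $-\infty$. Then $u(N,0)-V(0,0)$ has a fixed sign near $-\infty$, contrary to the choice of $V$.

*No homoclinic solutions.* Suppose $u\neq v$ is asymptotic to $v\in\mathcal P$ at both ends. Choose $\tau$ such that $\varphi=u(\tau)-v(\tau)$ is simple, and put $p_N=u(\cdot+N)-u$. As $N\to+\infty$ we have $p_N(\tau-N)\to\varphi$ and $p_N(\tau)\to-\varphi$. This contradicts (Z).

*No cycles.* Let $u$ connect $v$ to $w$, and let $\tilde u$ connect $w$ to $y$. Applying (Z) to $\tilde u-u$ gives
$$z(w-v)\ge z(y-w),\quad\text{with equality only if $w$ is between $v$ and $y$.} \tag{8}$$
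Around a cycle all these inequalities would be equalities. The values at $(0,0)$ would then be strictly monotone around the cycle, which is impossible. ∎

**Proof of (a)⇒(b)⇒(c) in Theorem 2(ii).** This is the blocking argument of [BF]. Suppose that $u$ connects $v$ and $w$, and that $y$ is between them with $z(y-v)=z(y-w)$. Then $u-y$ violates (Z). The implication (b)⇒(c) is trivial. ∎

## 4. Existence of connections

The key step is an intermediate value theorem for entire solutions. It does not assume adjacency.

**Theorem 7.** Let $v,w\in\mathcal P$ with $v(0,0)<d<w(0,0)$, and let $k=z(w-v)$. Then some $u\in\mathcal A$ satisfies $u(0,0)=d$ and (5).

We solve a boundary value problem in time on $[-N,N]$, with initial data in a fixed cube that has $v(0)$ and $w(0)$ as opposite vertices.

Let $\varphi=w(0)-v(0)$. Let $\theta_1<\dots<\theta_k$ be its zeros and $I_0,\dots,I_k$ its nodal intervals, so that $\varphi$ has sign $(-1)^j$ on $I_j$. Solve the linear equation satisfied by $w-v$, starting from $\varphi\mathbf 1_{I_j}$ at time $-1$. Let $\varphi_j\in X$ be the value at time $0$. By periodicity, $\sum_j\varphi_j=\varphi$. By Lemma 5, every nontrivial linear combination of the $\varphi_j$ is nonzero and has at most $k$ sign changes.

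Fix $N\ge1$. For $\lambda\in\mathbb R^{k+1}$, let $u^\lambda$ solve (3) on $[-N,\infty)$ with
$$u^\lambda(-N)=v(0)+\sum_{j=0}^k\lambda_j\varphi_j .$$
Thus $u^{\mathbf 0}=v$ and $u^{\mathbf 1}=w$, where $\mathbf 1=(1,\dots,1)$. Define a continuous map $G:\mathbb R^{k+1}\to\mathbb R^{k+1}$ by
$$G_0(\lambda)=u^\lambda(0,0),\qquad G_i(\lambda)=u^\lambda(N,\theta_i)-v(N,\theta_i)\quad(1\le i\le k).$$

**Lemma 8.** Suppose $\lambda\ne\lambda'$ and $G_i(\lambda)=G_i(\lambda')$ for $1\le i\le k$. Then $G_0(\lambda)-G_0(\lambda')$ and all the numbers $\lambda_j-\lambda'_j$ are nonzero and have the same sign.

*Proof.* Put $c_j=\lambda_j-\lambda_j'$ and $p=u^\lambda-u^{\lambda'}$. Then $p(-N)=\sum c_j\varphi_j$ is nonzero, with at most $k$ sign changes. Also $p(N)$ has at least $k$ zeros. Lemmas 5 and 6(a) give $z(p(t))=k$ on $[-N,N)$. Hence $p(0)$ is simple and $p(0,0)\ne0$.

So $p(0)$ takes $k+1$ alternating signs, beginning with the sign of $p(0,0)$. By Lemma 5(a), the same pattern occurs in $\sum c_j\varphi_j$. By Lemma 5(a) again, it occurs in $\sum c_j\varphi\mathbf 1_{I_j}$. This last function does not change sign within any $I_j$, so the pattern uses exactly one point of each $I_j$. Therefore every $c_j$ has the sign of $p(0,0)$. ∎

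**Proof of Theorem 7.** By Lemma 8, $G$ is injective. By Brouwer's invariance of domain, its image is open. Consider the segment
$$\Sigma=[v(0,0),w(0,0)]\times\{0\}^k,$$
whose endpoints are $G(\mathbf 0)$ and $G(\mathbf 1)$.

If $G(\lambda)$ is any other point of $\Sigma$, then Lemma 8 with $\lambda'=\mathbf 0$ and $\lambda'=\mathbf 1$ gives $0<\lambda_j<1$ for all $j$. Hence
$$\Sigma\cap G(\mathbb R^{k+1})=\Sigma\cap G([0,1]^{k+1}).$$
This set is nonempty, relatively open and closed, so it equals $\Sigma$.

We thus obtain $\lambda\in(0,1)^{k+1}$ with $G(\lambda)=(d,0,\dots,0)$. The solution $u_N=u^\lambda$ satisfies $u_N(0,0)=d$. By the proof of Lemma 8,
$$z(u_N-v)=z(u_N-w)=k\quad\text{on }[-N,N).$$
The initial values $u_N(-N)$ lie in a bounded subset of $X$ independent of $N$. By (H), a subsequence of $u_N$ converges to some $u\in\mathcal A$ with $u(0,0)=d$. In particular $u\ne v,w$.

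At each time when $u-v$ is simple, $C^1$ convergence gives $z(u-v)=k$. These times are dense, so monotonicity gives the equality at all times. The same argument applies to $u-w$. ∎

**Proof of (c)⇒(a) in Theorem 2(ii), and of existence in (iv).** Assume (c). Take $u$ from Theorem 7, interchanging $v$ and $w$ if necessary. By (5) and Lemma 6, $u(t,0)$ stays strictly between $v(t,0)$ and $w(t,0)$.

Let $y\in\mathcal P$ be the limit of $u$ at either end, and suppose $y\neq v,w$. Then $y-v$ and $y-w$ are simple. So $y$ is between $v$ and $w$, and (5) gives $z(y-v)=z(y-w)=k$. This contradicts (c).

Both limits therefore belong to $\{v,w\}$. Since $u\ne v,w$, it is not periodic, and by (i) its limits are distinct. ∎

**Proof of Corollary 3.** The inequality is (8). If equality holds, then $w$ shows that $v$ and $y$ are not adjacent.

Suppose the inequality is strict. We have $v\ne y$ by (i). Suppose $e\in\mathcal P$ is between $v$ and $y$, with $z(e-v)=z(e-y)$. Then $e\ne w$. Apply (Z) to the differences between the two connections and $e$. This gives $z(v-e)\ge z(w-e)\ge z(y-e)$, and both inequalities must be equalities. So $v-e$ and $y-e$ have the same sign at $0$, a contradiction.

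Thus $v$ and $y$ are adjacent, hence connected. Since there are no cycles, $v\leadsto y$. ∎

## 5. Floquet theory

The results of this section are classical for semilinear equations without singular terms [He, AF, CCH]. We adapt those arguments. Fix $v\in\mathcal P$ and let $S=D\Pi(v(0))$, the compact period map of the linearized equation.

**Lemma 9.** The nonzero spectrum of $S$ consists of algebraically simple eigenvalues $\mu_0>\mu_1>\dots>0$, tending to $0$. The eigenfunctions $\psi_j$ are simple, and $z(\psi_j)=j$.

*Proof.* Let $\rho>0$ be the modulus of an eigenvalue. Let $Y$ be the real part of the span of all eigenvectors whose eigenvalues have modulus $\rho$. On this finite-dimensional space, $\rho^{-N_i}S^{N_i}\to\mathrm{Id}$ along some sequence $N_i\to\infty$.

A nonzero $\psi\in Y$ generates a solution $p$ on $\mathbb R$ with $\rho^{-N_i}p(t+N_i)\to p(t)$. Whenever $p(t)$ is simple, it follows that $z(p(t))=\lim_{\tau\to\infty}z(p(\tau))$. So $z(p(t))$ is constant and $p(t)$ is always simple. Evaluation at $0$ is therefore injective on $Y$, and $\dim Y=1$. The eigenvalue is $+\rho$, since $p(t,0)$ never vanishes.

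If $S\eta=\rho(\eta+\psi)$, the solution through $\eta$ has the values $\rho^N(\eta+N\psi)$, $N\in\mathbb Z$. Comparing $N\ll0$ with $N\gg0$ contradicts (Z). So $\rho$ is algebraically simple.

Let $\psi,\tilde\psi$ be eigenfunctions for $\mu>\tilde\mu>0$, both equal to $1$ at $0$. Applying (Z) to $\mu^N\psi-\tilde\mu^N\tilde\psi$ gives $z(\tilde\psi)>z(\psi)$.

It remains to show that for each $k$ at least $k+1$ of these eigenfunctions have $z\le k$. Suppose not. Then some nonzero polynomial $\eta$ in $\cos\theta$ of degree at most $k$ is annihilated by the spectral projections of all those eigenfunctions. Note that $z(\eta)\le k$. If $\eta$ has a nonzero component for some other nonzero eigenvalue, then $S^N\eta/\|S^N\eta\|$ converges to an eigenfunction with $z>k$. This contradicts Lemma 5(a). Otherwise $\|S^N\eta\|^{1/N}\to0$, which contradicts Lemma 5(b). ∎

**Lemma 10.** Let $u\ne\tilde u$ in $\mathcal A$ both be asymptotic to $v$ at the same end, $+\infty$ or $-\infty$. Put $p=u-\tilde u$. Then there is $j$ such that, as $N$ tends to that end,
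$$\frac{p(N)}{p(N,0)}\to\psi_j\ \text{ in }X,\qquad \frac{p(N+1,0)}{p(N,0)}\to\mu_j .$$
In particular, $z(p(t))=j$ near that end, and $\log\|p(N)\|=N\log\mu_j+o(|N|)$.

*Proof.* We have $p(N+1)=S_Np(N)$ with $\|S_N-S\|\to0$. Let $E_j$ be the spectral projection onto $\operatorname{span}(\psi_0,\dots,\psi_j)$. Choose $\kappa\in(\mu_{j+1}/\mu_j,1)$ and an equivalent norm such that $\|S\eta\|\ge\mu_j\|\eta\|$ on the range of $E_j$ and $\|S\eta\|\le\kappa'\mu_j\|\eta\|$ on its kernel, with $\kappa'<\kappa$. Put
$$R^j_N=\|(1-E_j)p(N)\|\,/\,\|E_jp(N)\|\in[0,\infty].$$
For any $0<\delta<K$ and all $N$ sufficiently near the given end,
$$R^j_N\le K\ \Longrightarrow\ R^j_{N+1}\le\max(\delta,\kappa R^j_N).$$
If $R_N^j$ is bounded along a subsequence, iterating this implication forward from the terms of that subsequence shows that $R^j_N\to0$. This works at either end. So $R^j_N$ tends to $0$ or to $\infty$.

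If it tends to $\infty$, then $\|p(N+1)\|\le\mu_j\|p(N)\|$ near that end, in the chosen norm. This cannot hold for every $j$. At $+\infty$ it would contradict Lemma 5(b), and at $-\infty$ it would contradict $p(N)\to0$.

Take the least $j$ with $R^j_N\to0$. Then the distance from $p(N)/\|p(N)\|$ to $\mathbb R\psi_j$ tends to zero, and the assertions follow. ∎

## 6. Uniqueness and direction

**Uniqueness in Theorem 2(iv).** Let $u\ne\tilde u$ be connections from $v$ to $w$ satisfying (5), and put $p=u-\tilde u$. Let $j_\pm$ be the value of $z(p(t))$ near $\pm\infty$.

By Lemma 10, $\log\|(u-v)(N)\|$ and $\log\|(\tilde u-v)(N)\|$ both equal $N\log\mu_k(v)+o(|N|)$ as $N\to-\infty$. The triangle inequality and Lemma 10 for $p$ give $\mu_{j_-}(v)\ge\mu_k(v)$, so $j_-\le k$. In the same way $\mu_{j_+}(w)\le\mu_k(w)$, so $j_+\ge k$. By monotonicity,
$$z(u(t)-\tilde u(t))=k\qquad\text{for all }t. \tag{9}$$
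Thus $p(0)$ is simple, and $u(0,0)\neq\tilde u(0,0)$. ∎

**The problem (4).** Suppose $S\psi=\psi$ with $\psi(0)=1$. Consider the $C^1$ map
$$(\eta,\beta)\mapsto\big(\Pi(\eta)-\eta-\beta\psi,\ \eta(0)-v(0,0)\big)$$
of $X\times\mathbb R$ into itself. Its derivative at $(v(0),0)$ is Fredholm of index zero. It is injective, because $\psi\notin\operatorname{ran}(S-1)$ and $\psi(0)=1$. So the map is a local diffeomorphism.

This defines $(\eta_\xi,\beta(\xi))$, with $\eta_\xi=v(0)+\xi\psi+o(\xi)$. Since the inverse map is Lipschitz, all $(\eta,\delta)$ near $(v(0),0)$ satisfy
$$\big|\beta\big(\eta(0)-v(0,0)\big)-\delta\big|\le C\,\|\Pi(\eta)-\eta-\delta\psi\| . \tag{10}$$
That a bifurcation function determines the direction of motion is a classical idea; see [OH].

**Proof of Theorem 2(iii).** By (ii) we may assume that $v,w$ are adjacent. By (i) and (ii), exactly one of $v\leadsto w$ and $w\leadsto v$ holds. It suffices to prove
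$$v\leadsto w\iff i^\sigma(v)>k, \tag{11}$$
since by symmetry $w\leadsto v$ is then equivalent to $i^{-\sigma}(w)>k$.

Let $u$ be a connection between $v$ and $w$ satisfying (5). The numbers $\xi_N=u(N,0)-v(0,0)$ have sign $\sigma$. Let $N$ tend to the end at which $u$ approaches $v$. Then $\xi_N\to0$, and Lemma 10 gives $\xi_{N+1}/\xi_N\to\mu_k=\mu_k(v)$.

If $\mu_k>1$, that end is $-\infty$, and $i^\sigma(v)\ge i(v)>k$. If $\mu_k<1$, that end is $+\infty$, and $i^\sigma(v)\le\#\{j:\mu_j\ge1\}\le k$. In both cases (11) holds.

Now let $\mu_k=1$, so that $i(v)=k$ and $\psi=\psi_k$. Suppose $\beta(\xi)=0$ for a small $\xi$ of sign $\sigma$. Then $\eta_\xi=v(0)+\xi\psi_k+o(\xi)$ generates a periodic solution $y$ between $v$ and $w$, with $z(y-v)=z(y-w)=k$. This contradicts adjacency. Hence $\beta(\xi)$ has a constant nonzero sign for small $\xi$ of sign $\sigma$.

The translate $u(\cdot+1)$ is another connection satisfying (5). By (9), the numbers $\delta_N=\xi_{N+1}-\xi_N$ have one sign for all $N\in\mathbb Z$. This sign is $\sigma$ if $v\leadsto w$, and $-\sigma$ otherwise. By (9) and Lemma 10,
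$$\Pi(u(N))-u(N)=\delta_N(\psi_k+o(1)).$$
So (10) gives $\beta(\xi_N)=\delta_N(1+o(1))$. Therefore $v\leadsto w$ exactly when $\xi\beta(\xi)>0$ for small $\xi$ of sign $\sigma$, that is, when $i^\sigma(v)=k+1$. ∎

**Proof of Theorem 2(v).** Let $v\in\mathcal P$ and $h\in\mathbb R$. Then $v(\cdot+h)\in\mathcal P$, and $v(t+h,0)-v(t,0)$ has mean zero. It therefore vanishes somewhere, so $v(\cdot+h)=v$. Thus $v$ is an equilibrium.

A connection satisfying (5) takes every intermediate value at $\theta=0$. By (iv), all such connections are time translates of one another.

Let $L$ be the linearization at $v$. Its solution operators commute with $S$, so they preserve each line $\mathbb R\psi_j$. Hence $L\psi_j=(\log\mu_j)\psi_j$. Conversely, every eigenfunction of $L$ is an eigenfunction of $S$ with nonzero eigenvalue. So hyperbolicity and $i$ have their usual meanings.

Suppose $L\psi=0$. The operator $L:X\to C^\alpha[0,\pi]$ is Fredholm of index zero. Also $\psi\notin\operatorname{ran}L$, since $L\eta=\psi$ would give $S\eta=\eta+\psi$. So (6) has a unique local solution $(\tilde\eta_\xi,\tilde\beta(\xi))$.

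Let $u$ solve (3) with $u(0)=\tilde\eta_\xi$. Then $p=u-\tilde\eta_\xi$ satisfies
$$p_t=L_\xi p+\tilde\beta(\xi)\psi,\qquad p(0)=0.$$
As $\xi\to0$, the coefficients of $L_\xi$ tend to those of $L$ in $C^{\alpha/2,\alpha}([0,1]\times[0,\pi])$. The solution of $p_t=Lp+\psi$, $p(0)=0$, is $t\psi$. Hence $\Pi(\tilde\eta_\xi)-\tilde\eta_\xi=\tilde\beta(\xi)(\psi+o(1))$. By (10), $\beta(\xi)=\tilde\beta(\xi)(1+o(1))$, so the two functions have the same sign. ∎

This completes the proof of Theorem 2.

## 7. Proof of Proposition 1

Condition (F) is immediate. For local existence, take $\bar u$ in the unit ball about $u_0$ for the $C^{\alpha/2,\alpha}$ norm of $(\bar u,\bar u_\theta)$. Insert $\bar u$ into $a$ and $f$, and solve the resulting linear equation. On a short time interval, Schauder estimates and interpolation show that this defines a compact continuous map of the ball into itself. A fixed point is a solution, and the existence time depends only on $\|u_0\|$.

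It therefore suffices to bound a solution on $[0,T]$ in terms of $\|u_0\|$, independently of $T$. The hypotheses are invariant under $u\mapsto-u$ and under $\theta\mapsto\pi-\theta$.

**Step 1: a modulus of continuity.** The maximum principle gives $|u|\le\max(R_0,\|u_0\|_\infty)$. On $\mathbb S^n$ we have $|u_t-a\Delta u|\le C(1+|\nabla u|^2)$ with $\varepsilon\le a\le C$. This remains true if we extend $u$ by $u_0$ to $t<0$. Bounded solutions of such an inequality satisfy a uniform interior Hölder estimate. This is the Krylov–Safonov estimate with quadratic gradient growth; see [LU].

**Step 2: a gradient bound.** We double the variables, following Kruzhkov. Let $\nu\in(0,1)$ be small, as specified below. Put
$$\omega(h)=\Lambda h-\frac{\Lambda^2h^2}{4\nu},\qquad 0\le h\le\nu/\Lambda .$$
Then $\Lambda/2\le\omega'\le\Lambda$ and $\omega''=-\Lambda^2/(2\nu)$. By Step 1 we can choose $\Lambda\ge2+2\|u_0'\|_\infty$ so that $u(t,\cdot)$ oscillates by less than $3\nu/4=\omega(\nu/\Lambda)$ on intervals of length $\nu/\Lambda$.

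Suppose $|u_\theta|\le2\Lambda$ on $[0,t_1]$. We claim that on this time interval
$$Z=u(t,x)-u(t,y)-\omega(x-y)\le0\qquad\text{for }0\le x-y\le\nu/\Lambda .$$
At a positive maximum of $Z$ we have $t>0$ and $0<h:=x-y<\nu/\Lambda$. The Neumann conditions and $\omega'>0$ exclude $y=0$ and $x=\pi$. Hence
$$u_\theta(x)=u_\theta(y)=\omega',\qquad u_{\theta\theta}(x)\le\omega'',\qquad -u_{\theta\theta}(y)\le\omega''.$$
The values $a_1,a_2$ of $a$ at $x,y$ thus satisfy $|a_1-a_2|\le C\Lambda h$.

Put $\zeta=(\sin x\sin y)^{-1/2}$. Then $\cot y-\cot x=\zeta^2\sin h$ and $\min(|\cot x|,|\cot y|)\le\zeta$. Therefore
$$a_1\cot x-a_2\cot y\le-\tfrac12\varepsilon h\zeta^2+C\Lambda h\zeta\le C\Lambda^2h\le C\Lambda .$$
The equation gives $0\le Z_t\le-\varepsilon\Lambda^2/\nu+C\Lambda^2$, with $C$ independent of $\nu$ and $\Lambda$. This is impossible for $\nu<\varepsilon/C$, which proves the claim.

Applied to $\pm u$, the claim gives $|u_\theta|\le\Lambda$ on $[0,t_1]$. By continuity, this bound holds on all of $[0,T]$.

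**Step 3: a bound on $Bu$.** Let $q=u_\theta$. By the proof of Lemma 4 we may differentiate the equation for $t>0$ and $0<\theta\le1$. This gives
$$q_t\le a\Big[q_{\theta\theta}+(n-1)\Big(q_\theta\cot\theta-\frac q{\sin^2\theta}\Big)\Big]+C(1+|q_\theta|)\Big(1+|q_\theta|+(n-1)\frac{|q|}\theta\Big).$$
Put $\Phi(\theta)=K^{-1}\log(1+M\theta)$ on $[0,\theta_0]$, where $\Phi(\theta_0)=\Lambda$. Given $K$, take $M$ so large that $\theta_0\le1$ and $\Phi'\ge1+\|u_0''\|_\infty$ on $[0,\theta_0]$. Then $q\le\Phi$ on the parabolic boundary of $[0,T]\times[0,\theta_0]$.

At a positive maximum of $q-\Phi$ we have $q_\theta=\Phi'$ and $q_{\theta\theta}\le\Phi''=-K\Phi'^2$. By concavity of $\Phi$, the number $J=q/\theta-\Phi'$ is nonnegative. Also $q_\theta\cot\theta-q/\sin^2\theta\le-J/\theta$ and $\Phi'\le1/(K\theta)$. Hence
$$0\le q_t\le(C-\varepsilon K)\Phi'^2+(n-1)\Big(\frac CK-\varepsilon\Big)\frac J\theta ,$$
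with $C$ independent of $K$ and $M$. This is impossible for $K>C/\varepsilon$. So $q\le\Phi$. By the two symmetries, $|u_\theta|\le C\sin\theta$, and $Bu$ is bounded.

**Step 4: conclusion.** Now $q$ is a bounded weak solution of
$$q_t=(aq_\theta+g)_\theta,\qquad g=aBu+f\in L^\infty,$$
with zero boundary values and Lipschitz initial value. The De Giorgi–Nash estimate [LSU, Chapter III, §10] bounds $q$ in $C^{\gamma/2,\gamma}$ for some $\gamma\in(0,\alpha]$, uniformly on unit time intervals.

Schauder estimates on $\mathbb S^n$ then bound $u$ in $C^{1+\gamma/2,2+\gamma}$. So $a$ and $f$, evaluated along $u$, are bounded in $C^{\alpha/2,\alpha}$. A second application of the Schauder estimates gives (H). ∎

## References

[AF] S. Angenent, B. Fiedler, The dynamics of rotating waves in scalar reaction diffusion equations, *Trans. Amer. Math. Soc.* 307 (1988).

[An] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

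[AV1] G. Alessandrini, S. Vessella, Local behaviour of solutions to parabolic equations, *Comm. Partial Differential Equations* 13 (1988), 1041–1058.

[AV2] G. Alessandrini, S. Vessella, Remark on the strong unique continuation property for parabolic operators, *Proc. Amer. Math. Soc.* 132 (2004), 499–501.

[BCV] R. Broche, A. N. Carvalho, J. Valero, A non-autonomous scalar one-dimensional dissipative parabolic problem: the description of the dynamics, arXiv:1804.10156.

[BF] P. Brunovský, B. Fiedler, Connecting orbits in scalar reaction diffusion equations II: the complete solution, *J. Differential Equations* 81 (1989).

[BPS] P. Brunovský, P. Poláčik, B. Sandstede, Convergence in general periodic parabolic equations in one space dimension, *Nonlinear Anal.* 18 (1992).

[CCH] M. Chen, X.-Y. Chen, J. K. Hale, Structural stability for time-periodic one-dimensional parabolic equations, *J. Differential Equations* 96 (1992).

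[CM] X.-Y. Chen, H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, *J. Differential Equations* 78 (1989).

[CP] X.-Y. Chen, P. Poláčik, Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball, *J. Reine Angew. Math.* 472 (1996).

[DH] E. N. Dancer, P. Hess, Stability of fixed points for order-preserving discrete-time dynamical systems, *J. Reine Angew. Math.* 419 (1991).

[EF] L. Escauriaza, F. J. Fernández, Unique continuation for parabolic operators, *Ark. Mat.* 41 (2003), 35–60.

[FR] B. Fiedler, C. Rocha, Heteroclinic orbits of semilinear parabolic equations, *J. Differential Equations* 125 (1996).

[He] D. Henry, Some infinite-dimensional Morse–Smale systems defined by parabolic partial differential equations, *J. Differential Equations* 59 (1985).

[KM] S. Karlin, J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959).

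[L1] P. Lappicy, Sturm attractors for quasilinear parabolic equations, arXiv:1805.00589.

[L2] P. Lappicy, Sturm attractors for quasilinear parabolic equations with singular coefficients, arXiv:1806.04019.

[L3] P. Lappicy, Sturm attractors for fully nonlinear parabolic equations, arXiv:2105.08241.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, A survey of results on the solubility of boundary-value problems for second-order uniformly elliptic and parabolic quasi-linear equations having unbounded singularities, *Russian Math. Surveys* 41 (1986).

[Ma] H. Matano, Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems, *J. Fac. Sci. Univ. Tokyo* 30 (1984).

[OH] J. C. de Oliveira, J. K. Hale, Dynamic behavior from bifurcation equations, *Tôhoku Math. J.* 32 (1980).

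[Wo] M. Wolfrum, A sequence of order relations: encoding heteroclinic connections in scalar parabolic PDE, *J. Differential Equations* 183 (2002).
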